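\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{latexsym}
\title{The consistency strength of NFUB:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\ZFCm}{\mbox{$ZFC-$}}
\newcommand{\W}{\mathsf{W}}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Solovay's theorem that NFUB is equiconsistent
with \ZFCm{} + ``There is a weakly compact cardinal''. The model of NFUB
comes from one transfinite sequence of elements $c_\alpha$ and the shift
$c_\alpha\mapsto c_{\alpha+1}$. No measures, partition theorems or
ultrapowers are needed. The lemma that supplies the $c_\alpha$ also
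simplifies the other direction.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{NFU and two of its extensions}

Quine's set theory NF admits only the stratified instances of
comprehension. Jensen \cite{Jensen} proved the consistency of its variant
NFU, which allows urelements. We use the formulation of NFU in
\cite{Solovay}. Besides equality and membership, the language has
predicates $Sx$ [``$x$ is a set''] and $Pxyz$ [``$z$ is the ordered pair
of $x$ and $y$'']. The axioms are these:
\begin{enumerate}
\item Only sets have members, and sets with the same members are equal.
\item Any $x$ and $y$ have a unique ordered pair, and it determines $x$
and $y$.
\item The set $\{x\mid\varphi\}$ exists whenever $\varphi$ is stratified.
[This means that the variables can be given types in $\omega$ so that in
each subformula $u\in v$ the type of $v$ is one more than that of $u$,
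while in every other atomic subformula all types agree.]
\item Infinity and Choice.
\end{enumerate}

Write $USC(X)=\{\{x\}\mid x\in X\}$. The set $X$ is {\em Cantorian} if it
is equipotent with $USC(X)$. It is {\em strongly Cantorian} if the map
$x\mapsto\{x\}$ on $X$ is a set. An ordinal is an isomorphism class of
well-orderings, and is called Cantorian if their underlying sets are.

NFUA is NFU together with the axiom that all Cantorian sets are strongly
Cantorian. Holmes' theory NFUB adds to NFUA the following {\em coding
scheme}: for each formula $\varphi$, stratified or not and with parameters
allowed, there is a set $s$ such that a Cantorian ordinal belongs to $s$
iff it satisfies $\varphi$.

\subsection{Solovay's theorem}

\begin{theorem}[Solovay \cite{Solovay}]
\label{main}
NFUB is consistent if and only if \ZFCm{} + ``There is a weakly compact
cardinal'' is consistent.
\end{theorem}

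Remarks:
\begin{enumerate}
\item \ZFCm{} is $ZFC$ without the power set axiom. It can be
axiomatized with Replacement or, more strongly, with Collection and the
well-ordering principle \cite{GHJ}. Our proof covers both readings.

\item An uncountable regular $\kappa$ is {\em strongly inaccessible} if for
each $\mu<\kappa$ the binary sequences of length $\mu$ form a set of size
less than $\kappa$. It is {\em weakly compact} if, in addition, every
$\kappa$-tree has a branch. [A $\kappa$-tree has height $\kappa$ and levels
of size less than $\kappa$. A branch must meet every level.]

\item We speak of models, but each model we build is defined, with
parameters, in the one before. So the argument converts in the usual way
into a finitary relative consistency proof.
\end{enumerate}

\subsection{Earlier work}

The hard half of the theorem calls for a model of set theory with an
automorphism whose fixed points form an initial segment, and in which
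enough subsets of that segment are coded. Solovay codes the subsets one at
a time, by a transfinite iteration that carries an automorphism along. Each
step involves a preliminary construction of length $\omega$, a partition
theorem, an ultrapower with coordinates indexed by the integers, and a
lemma on minimal supports. His postscript recasts the step as an iterated
ultrapower. Iteration along a linear order is also the source of the
automorphisms of Gaifman \cite{Gaifman} and Enayat \cite{Enayat}, and of
Gorbow's automorphisms and self-embeddings with prescribed fixed points
\cite{Gorbow}. See \cite{Survey} for a recent survey, and \cite{Holmes} for
Holmes' account of NFUB and its relatives.

We keep Solovay's plan of coding every subset in a definable class model,
but we carry no automorphism through the iteration. Each stage adjoins a
single element $c_\alpha$, by a single use of the tree property. Limit
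stages do the coding, and at a successor stage we realize the preceding
type again. The shift $c_\alpha\mapsto c_{\alpha+1}$ turns out to be
elementary, and its fixed points can be found in a few lines. One direct
limit at the very end makes it onto.

The tools are classical. Our types are coheirs in the sense of Lascar and
Poizat \cite{LP}, and the proof of Lemma~\ref{shift} is the familiar
argument that coheir sequences are indiscernible. Lemma~\ref{step} is a
form of Keisler's extension property \cite[\S4]{Kanamori}. The passage from
an automorphism to a model of NFU is due to Jensen and Boffa
\cite{Jensen,Boffa}.

In the other direction, the use of the Cantorian ordinals and the proof of
their tree property come from Holmes and Solovay \cite{Holmes,Solovay}.
Turning classes into sets and then passing to $L$ goes back to Marek and
Mostowski \cite{MM}. Our shortcut is that Lemma~\ref{step} puts every set
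into a transitive model of $ZFC$. So we can quote the textbook theory of
$L$ instead of rebuilding it in Kelley--Morse class theory.

Section~\ref{tree} introduces two auxiliary theories, $\W$ and $\W^+$, and
proves Lemma~\ref{step}. Section~\ref{lower} gets a model of $\W$ from
either theory of Theorem~\ref{main}, and a model of $\W^+$ from one of
$\W$. Since $\W^+$ includes \ZFCm{} and a weakly compact cardinal, it then
remains to get a model of NFUB from one of $\W^+$. Section~\ref{upper}
reduces this to the existence of a suitable automorphism, which is
constructed in Section~\ref{construction}. These last two sections can be
read directly after Section~\ref{tree}.

\section{Using the tree property}
\label{tree}

\subsection{Binary trees}
\label{binary}

A {\em binary $\kappa$-tree} is a subset of $2^{<\kappa}$ that is closed
under restriction and has members of every length less than $\kappa$. We
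view its branches as binary sequences of length $\kappa$.

Recall why, for strongly inaccessible $\kappa$, these trees suffice to test
weak compactness. Given a $\kappa$-tree with underlying set $\kappa$, let
$\chi_u$ be the characteristic function of the set of predecessors of the
node $u$. The sequences $\chi_u\rest\xi$, where $u$ has level at least
$\xi$, form a binary $\kappa$-tree. Let $f$ be a branch of it. The nodes of
level at most $\alpha$ are bounded in $\kappa$, so on them $f$ agrees with
$\chi_u$ for some $u$ of level above $\alpha$. Hence $\{t\mid f(t)=1\}$ is
a branch of the given tree.

\subsection{Two auxiliary theories}

The theory $\W$ has a constant $\kappa$ and the following axioms.
\begin{description}
\item[(W1)] Extensionality, Foundation, Pairing, Union, the existence of
Cartesian products, and the full Separation scheme.
\item[(W2)] $\kappa$ is strongly inaccessible, $\kappa\times\kappa$ and
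$2^{<\kappa}$ are sets which inject into $\kappa$, and every binary
$\kappa$-tree has a branch.
\item[(W3)] Every set belongs to a transitive set which is the range of a
function on $\kappa$.
\item[(W4)] Every well-founded $R\subseteq\kappa\times\kappa$ can be
collapsed. That is, there is a function $\pi$ on $\kappa$ with
$\pi(\xi)=\{\pi(\eta)\mid\eta R\xi\}$.
\end{description}

The theory $\W^+$ is \ZFCm{} [with Collection] + $V=L$ + ``$\kappa$ is
weakly compact'' + ``Every set has size at most $\kappa$''. It clearly
proves $\W$.

For the rest of this section we work in $\W$. The lack of Replacement does
no harm to elementary model theory. Every structure has a copy on a subset
of $\kappa$, and its terms and formulas can be coded by ordinals less than
$\kappa$. Satisfaction relations and term models are then subsets of
$\kappa$, and exist by Separation.

\subsection{The structure $H$}

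\begin{lemma}
There is a transitive set $H$ of size $\kappa$ whose members are exactly
its subsets of size less than $\kappa$. It is a model of $ZFC$, and its
ordinals are those less than $\kappa$.
\end{lemma}

Proof: By (W2), we can list in a $\kappa$-sequence all the well-founded
relations on ordinals less than $\kappa$. Form their disjoint union,
collapse it by (W4), and let $H$ be the range. Then $H$ is the union of all
transitive sets of size less than $\kappa$, and it has size $\kappa$.

Suppose that $x\subseteq H$ has size less than $\kappa$. Then $x$ is
covered by the collapses of fewer than $\kappa$ of the listed relations. By
regularity, these collapses together with $\{x\}$ make up a transitive set
of size less than $\kappa$. So $x\in H$. The axioms of $ZFC$ now follow as
usual from the inaccessibility of $\kappa$. $\Box$

\medskip
Fix a well-ordering of $H$. We regard $H$ as a structure for the countable
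language with symbols for $\in$, for this ordering, and for all the
functions definable from them. Thus $H$ has Skolem terms.

\subsection{Good types}

\begin{definition}
An {\em end extension} of $H$ is an elementary extension of $H$ in which no
element of $H$ acquires new members. [We allow $H$ itself.]

Let $N$ be an end extension of $H$. A set $p$ of formulas $\varphi(x)$ with
parameters in $N$ is {\em good} if every subset of $p$ of size less than
$\kappa$ is satisfied in $N$ by a single element of $H$.
\end{definition}

Note that a good set remains good in any elementary extension of $N$.

\begin{lemma}
\label{step}
Let $N$ be an end extension of $H$ of size $\kappa$, and let $p$ be good
over $N$. Then there are $N'\succeq N$ and $c\in N'$ such that:
\begin{enumerate}
\item The complete type of $c$ over $N$ is good and includes $p$.
\item Every element of $N'$ has the form $t(c,\bar b)$, with $t$ a term and
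$\bar b$ a tuple from $N$.
\item $N'$ is an end extension of $H$ of size $\kappa$.
\end{enumerate}
\end{lemma}

Proof: List the formulas in $x$ with parameters from $N$ as
$\langle\varphi_\eta\mid\eta<\kappa\rangle$. Suppose that $\xi<\kappa$ and
that $v\in H$ satisfies every $\varphi_\eta\in p$ with $\eta<\xi$. Record
the sequence of truth values of $\varphi_\eta(v)$ for $\eta<\xi$. Since $p$
is good, the recorded sequences form a binary $\kappa$-tree. A branch
selects a complete type $q\supseteq p$, and $q$ is good because $\kappa$ is
regular.

Let $N'$ be the term model of $q$ over $N$, and let $c$ be the value of
$x$. As we have Skolem terms, $N\preceq N'$ and $c$ realizes $q$.

Suppose that $t(c,\bar b)$ is a new member of some $u\in H$. Then $q$
contains the formula $t(x,\bar b)\in u$ and the formulas
$t(x,\bar b)\neq w$ for $w\in u$. These are fewer than $\kappa$, so some
$v\in H$ satisfies them all. But then $t(v,\bar b)$ is a new member of $u$
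that lies in $N$, which is impossible. $\Box$

\medskip
Let $f:\kappa\to2$. An element $c$ of an end extension {\em codes} $f$ if,
in that extension, $c$ is a binary sequence and $c(\xi)=f(\xi)$ for each
$\xi<\kappa$. Let $p_f$ be the set of formulas which say this of $x$. Then
$p_f$ is good, since any fewer than $\kappa$ of its formulas are satisfied
by a long enough $f\rest\eta\in H$.

\section{Getting a weakly compact cardinal}
\label{lower}

\subsection{Outline of the proof}

A model of \ZFCm{} with a weakly compact cardinal $\kappa$ gives a model of
$\W$ at once: keep just the sets that have the property in (W3). These form
a transitive class which contains $\kappa$ and $2^{<\kappa}$ and is closed
under subsets, pairs, unions, products and collapses. Collection is not
needed for this.

We shall show that a model of NFUB also gives a model of $\W$, with the
Cantorian ordinals in the role of $\kappa$. We then pass from $\W$ to
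$\W^+$ by means of $L$.

\subsection{Facts about NFU}

We use the following elementary theorems of NFU; see
\cite{Forster,HolmesBook}. Here $\seg(\mu)$ is the set of ordinals less
than $\mu$.
\begin{description}
\item[(F1)] The ordinals form a well-ordered set $OR$. Of any two
well-ordered sets, one is isomorphic to an initial segment of the other.
\item[(F2)] Being Cantorian is preserved by bijections. The set of natural
numbers is Cantorian, and the universal set is not. Subsets, products and
power sets of strongly Cantorian sets are strongly Cantorian.
\item[(F3)] An ordinal $\mu$ is Cantorian iff the set $\seg(\mu)$ is.
\item[(F4)] If $\mu$ is the type of a well-ordering of $X$, let $T(\mu)$ be
the type of the induced well-ordering of $USC(X)$. The operation $T$
preserves order and maps $\seg(\mu)$ onto $\seg(T(\mu))$. It fixes $\mu$ if
$X$ is strongly Cantorian, and every ordinal that it fixes is Cantorian.
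\end{description}

\subsection{The Cantorian ordinals}

Fix a model of NFUB. ``Definable'' will mean definable in this model by any
formula, with parameters. Let $C$ be the collection of Cantorian ordinals.
By (F2) and (F3), $C$ is an initial segment of $OR$ and contains $\omega$.
A well-ordering of the universal set shows that $C\neq OR$, so $OR$ is not
Cantorian.

Moreover, $C$ is not a set. Otherwise there would be a least ordinal
$\mu\notin C$. Then $T$ would fix every ordinal less than $\mu$, and so
would fix $\mu$, contrary to (F4). It follows that $C$ has no last element,
and that every set of ordinals which includes $C$ has a non-Cantorian
member.

Let $X$ be a well-ordered set, and let $X_0$ be the collection of those
elements whose set of predecessors is Cantorian. Compare $X$ with $OR$ by
(F1). Since $OR$ is not Cantorian, the comparison map $g$ is defined
throughout $X_0$, and by (F3) it sends $X_0$ into $C$. Hence every
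definable $Y\subseteq X_0$ is {\em coded}, in the sense that it is the
intersection of $X_0$ with a set. [Apply the coding scheme to $g[Y]$ and
pull back along $g$.] We use this for two choices of $X$.
\begin{enumerate}
\item $X=OR\times OR$, ordered first by maximum and then lexicographically.
By (F2), $X_0$ includes $C\times C$. We get a pairing function on $C$.

\item $X$ is the set of all binary sequences [functions from some
$\seg(\mu)$ to $\{0,1\}$], ordered first by length and then by a fixed
well-ordering. By (F2), $X_0$ includes all sequences of Cantorian length.
We get an injection of these into $C$. The sequences of any one Cantorian
length have bounded image in $C$, since they precede all longer sequences.
\end{enumerate}

Call a definable subcollection of $C$ or of $C\times C$ a {\em class}.
Classes are coded by sets, so we may quantify over classes in a definition.
For the same reason, every non-empty subclass of $C$ has a least member.

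\begin{lemma}
\label{cantorian}
\begin{enumerate}
\item If $\mu\in C$, then every class function $F:\seg(\mu)\to C$ is a set,
and its range is bounded in $C$.
\item Let ${\cal T}$ be a definable collection of binary sequences of
Cantorian length, which is closed under restriction and has members of
every such length. Then some class function $C\to\{0,1\}$ is a branch of
${\cal T}$.
\end{enumerate}
\end{lemma}

Proof: (1) Let the set $r$ code $F$. Then $F(\xi)$ is the least ordinal
$\eta$ with $\langle\xi,\eta\rangle\in r$, so $F$ is a set. The ordinals
that are at most some value of $F$ form a set, which cannot be all of $C$.

(2) Let the set $s$ code ${\cal T}$. Consider the ordinals $\delta$ for
which some sequence of length $\delta$ has all its proper restrictions in
$s$. This condition is stratified and holds throughout $C$. So it holds of
some $\delta\notin C$. Restrict a witnessing sequence to $C$. $\Box$

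\subsection{A model of $\W$}

We turn classes into sets in the standard way. A {\em graph} is a class
$R\subseteq C\times C$ such that every non-empty subclass of $C$ has an
$R$-minimal member. A {\em bisimulation} between graphs $R$ and $R'$ is a
class relation such that, whenever it relates $a$ to $a'$, it relates each
$R$-predecessor of $a$ to some $R'$-predecessor of $a'$, and vice versa.
Call $(R,a)$ and $(R',a')$ equivalent if some bisimulation relates $a$ to
$a'$.

The model $U$ consists of the equivalence classes $[R,a]$. The members of
$[R,a]$ are the $[R,b]$ with $bRa$. For fixed $R$ and $R'$, equivalence is
itself a class and is the largest bisimulation. So $(R,a)$ and $(R',a')$
are equivalent iff they have the same members. Thus membership is well
defined and extensional. Every formula about $U$ translates into a formula
of NFUB.

The other axioms rest on one observation:
\begin{quote}
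$(*)$ If $i\mapsto(R_i,a_i)$ is a definable family indexed by a class
$I\subseteq C$, then $\{[R_i,a_i]\mid i\in I\}$ is an element of $U$.
\end{quote}
Indeed, the pairing function lets us place disjoint copies of the $R_i$
side by side, and add one new point whose predecessors are the $a_i$. This
construction is uniform, so it can be nested.

Pairing, Union, products and Separation are instances of $(*)$. For
Foundation, take $b$ to be $R$-minimal such that $[R,b]\in[R,a]$. Then
$[R,b]$ is disjoint from $[R,a]$. This proves (W1).

The map $\xi\mapsto[<,\xi]$ identifies $C$ with a von Neumann ordinal of
$U$, which we take as $\kappa$. By $(*)$, the subsets of $\kappa$ and of
$\kappa\times\kappa$ in $U$ are exactly the classes. Also by $(*)$, for
each graph $R$ the function $b\mapsto[R,b]$ lies in $U$. This function
collapses $R$, and its range is transitive and contains every $[R,a]$. This
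proves (W3) and (W4).

By Lemma~\ref{cantorian}(1), $\kappa$ is regular in $U$, and the binary
sequences of $U$ of length less than $\kappa$ correspond to the binary
sequences of Cantorian length. Since $\omega\in C$, $\kappa$ is
uncountable. The two injections of the last subsection, together with
$(*)$, show that $2^{<\kappa}$ exists in $U$, that it and
$\kappa\times\kappa$ inject into $\kappa$, and that $\kappa$ is strongly
inaccessible. Lemma~\ref{cantorian}(2) supplies branches. This proves (W2).

\subsection{Transitive models of $ZFC$}

For the rest of this section we work in $\W$. A {\em $ZFC$-model} will mean
a transitive set which satisfies $ZFC$ and has $\kappa$ as a member.

\begin{lemma}
\label{models}
\begin{enumerate}
\item Every set belongs to a $ZFC$-model.
\item Let $f:\kappa\to2$, and suppose that $f\rest\xi\in L^H$ for all
$\xi<\kappa$. Then $f\in L^A$ for some $ZFC$-model $A$.
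\end{enumerate}
\end{lemma}

Proof: Given any $f:\kappa\to2$, apply Lemma~\ref{step} to $H$ and $p_f$.
The resulting $N'$ is well-founded. For if $t_{n+1}(c)\in t_n(c)$ for all
$n$ [where the terms have parameters from $H$], then by goodness some
$v\in H$ has $t_{n+1}(v)\in t_n(v)$ for all $n$. So by (W4) we may replace
$N'$ by its transitive collapse $A$, and this leaves $H$ unchanged. The
length of $c$ is at least $\kappa$. So $A$ is a $ZFC$-model, and
$f=c\rest\kappa\in A$.

Under the hypothesis of (2), $p_f$ remains good when we add the formula
``$x$ is constructible''. Then $c$, and hence $f$, lies in $L^A$.

For (1), use (W3) to put the given set in the transitive range of a
function $h$ on $\kappa$. Using G\"odel's pairing function, code the
relation $\{\langle\eta,\xi\rangle\mid h(\eta)\in h(\xi)\}$ by some
$f:\kappa\to2$. A $ZFC$-model that contains $f$ contains this relation, and
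so contains its collapsing function $h$. $\Box$

\subsection{Passing to $L$}

We need two textbook theorems of $ZFC$ \cite{Jech}. The hierarchy
$L_\alpha$ and the ordering $<_L$ are absolute for transitive models of
$ZFC$. And if $V=L$ and $\lambda$ is an uncountable cardinal, then
$L_\lambda$ consists of the sets hereditarily of size less than $\lambda$.

By Lemma~\ref{models}(1), any two $ZFC$-models belong to a third. So they
agree about $L_\alpha$ and $<_L$ wherever both are defined. This defines
$L_\alpha$ for every ordinal $\alpha$. The class $L$ is the union of the
models $L^A$, and $L_\kappa=L^H$.

Since $\kappa$ is a cardinal in each $L^A$, all constructible binary
sequences of length less than $\kappa$ lie in $L_\kappa$. This has two
consequences. First, as $L_\kappa$ satisfies $ZFC$, $\kappa$ is strongly
inaccessible in $L$ and in each $L^A$. Second, by Lemma~\ref{models}(2),
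every branch of a constructible binary $\kappa$-tree is constructible. So
every such tree has a branch in $L$.

We now find a model of $\W^+$.

\medskip
{\em Case 1: Some ordinal $\theta>\kappa$ is not the range of any
constructible function on $\kappa$.}

Let $f:\kappa\to2$ be constructible. Take a $ZFC$-model $B$ with
$f,\theta\in L^B$. In $L^B$ we have $\kappa^+\leq\theta$, so
$f\in L_\theta$. Now fix a $ZFC$-model $A$ containing $\theta$. Then $L^A$
contains all the constructible branches, so it satisfies $ZFC$ + $V=L$ +
``$\kappa$ is weakly compact''. Its $L_{\kappa^+}$ is a model of $\W^+$.

\medskip
{\em Case 2: There is no such $\theta$.}

Then every ordinal $\geq\kappa$ is the type of a constructible
well-ordering of $\kappa$. We claim that every definable map $F$ from a set
to the ordinals is bounded. By (W3), we may assume that its domain is
$\kappa$. Let $R_\xi$ be the $<_L$-least constructible well-ordering of
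$\kappa$ of type $\max(F(\xi),\kappa)$. By Separation,
$\{\langle\xi,\eta,\zeta\rangle\mid\eta R_\xi\zeta\}$ is a set. A
$ZFC$-model containing this set contains the type of each $R_\xi$, so its
ordinals bound $F$.

The claim is all that the proof of the reflection theorem requires. Fix
finitely many formulas, closed under subformulas. For each $\alpha$ there
is a least $\alpha'>\alpha$ such that $L_{\alpha'}$ has witnesses for all
the existential statements among them which have parameters in $L_\alpha$
and are true in $L$. By the claim again, the iterates
$\alpha,\alpha',\alpha'',\ldots$ have a supremum $\beta$. The formulas are
then absolute between $L_\beta$ and $L$. So $L$ satisfies Separation and
Collection.

The other axioms of \ZFCm{}, the well-ordering principle, and $V=L$ hold in
$L$ because it is the increasing union of the transitive models $L^A$. By
the case hypothesis, every set has size at most $\kappa$ in $L$. By
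section~\ref{binary}, $\kappa$ is weakly compact there. So $L$ is a model
of $\W^+$.

\section{Getting a model of NFUB}
\label{upper}

\subsection{What we need}

From now on $M$ is a model of $\W^+$, and $\kappa$ and $H$ are those of
$M$. A class of $M$ is a collection definable in $M$ with parameters. The
following will be proved in Section~\ref{construction}.

\begin{proposition}
\label{automorphism}
There are a structure $N^\star$ and a map $J$, both given by classes of
$M$, such that:
\begin{enumerate}
\item $N^\star$ is an end extension of $H$. [In particular, it satisfies
$ZFC$.]
\item $J$ is an automorphism of $N^\star$ whose fixed points are exactly
the elements of $H$.
\item Every $f:\kappa\to2$ in $M$ is coded in $N^\star$.
\end{enumerate}
\end{proposition}

In this section, unmarked set-theoretic notation refers to $N^\star$. The
length of a code is an ordinal outside $H$. Adding $\omega$ to it gives a
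limit ordinal $\gamma$ outside $H$, and $J$ moves $\gamma$. Replacing $J$
by $J^{-1}$ if necessary, we may assume that $J(\gamma)>\gamma$.

\subsection{The model $Q$}

The elements of $Q$ are the members of $V_\gamma$. Its ordered pair is the
Kuratowski pair. We put
\[ Sy\iff J(y)\subseteq V_\gamma,\qquad\qquad
   x\in_Q y\iff Sy\mbox{ and }x\in J(y). \]
We call $J(y)$ the {\em extension} of the $Q$-set $y$. If $A\in N^\star$
and $A\subseteq V_\gamma$, then $J^{-1}(A)\subseteq V_{J^{-1}(\gamma)}$,
and so $J^{-1}(A)\in V_\gamma$. Thus each subset of $V_\gamma$ in $N^\star$
is the extension of exactly one $Q$-set.

The extensionality and pairing axioms follow. Also, the relations,
bijections and well-orderings of $Q$ are, on passing to extensions, just
those that $N^\star$ has on subsets of $V_\gamma$. So Infinity and Choice
hold in $Q$.

Let $\varphi$ be stratified. For each variable $x$ of type $i$, substitute
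the new variable $x'=J^i(x)$, which ranges over $V_{J^i(\gamma)}$. Equality
and pairing are unaffected. The formula $Sx$ becomes
$x'\subseteq V_{J^{i-1}(\gamma)}$, and $x\in_Q y$ becomes
``$y'\subseteq V_{J^i(\gamma)}$ and $x'\in y'$''. So there is a formula
$\psi$ of set theory, with parameters, such that $\varphi(x)$ holds in $Q$
iff $\psi(J^i(x))$ holds in $N^\star$. Applying $J^{-i}$ to the parameters
of $\psi$, we see that the $x$ which satisfy $\varphi$ in $Q$ form a set of
$N^\star$. This proves comprehension, so $Q$ is a model of NFU.

\subsection{Cantorian sets in $Q$}

The $Q$-singleton of $x$ is $\{J^{-1}(x)\}$. So if $X$ is a $Q$-set, with
extension $J(X)$, then $USC(X)$ has extension $\{\{y\}\mid y\in X\}$. Hence
$X$ is Cantorian iff $|J(X)|=|X|$. This says that $J$ fixes $|X|$. Thus
{\em a $Q$-set is Cantorian iff the cardinality of its extension lies in
$H$}.

In that case, take a bijection $g:\mu\to X$ in $N^\star$, with $\mu\in H$.
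Then $J(g)$ maps $\mu$ onto $J(X)$. Every $\xi<\mu$ is fixed by $J$, so
$J(g)(\xi)=J(g(\xi))$. The $Q$-singleton of this element is $\{g(\xi)\}$.
So the singleton map on $X$ has the extension
\[ \{\langle J(g)(\xi),\{g(\xi)\}\rangle\mid\xi<\mu\}, \]
which is a set of $N^\star$. Hence $Q$ is a model of NFUA.

\subsection{The coding scheme}

The ordinals of $Q$ form a well-ordered set in $N^\star$. Let
$e\in N^\star$ be its increasing enumeration. By (F3) and the last
subsection, $e(\beta)$ is Cantorian iff $|\beta|\in H$. Since $H$ is closed
under successor cardinals, this holds iff $\beta\in H$.

Let $\varphi$ be any formula of NFUB, with parameters from $Q$. For
$\beta<\kappa$, let $f(\beta)=1$ if $e(\beta)$ is defined and satisfies
$\varphi$ in $Q$, and let $f(\beta)=0$ otherwise. Since $Q$ is definable in
$M$, Separation in $M$ gives $f\in M$. Let $c\in N^\star$ code $f$. The
$Q$-set with extension $\{e(\beta)\mid c(\beta)=1\}$ contains exactly those
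Cantorian ordinals that satisfy $\varphi$. So $Q$ is a model of NFUB.

\section{The transfinite construction}
\label{construction}

\subsection{The sequence $c_\alpha$}

We prove Proposition~\ref{automorphism}, working inside $M$. Using $<_L$,
list all the functions from $\kappa$ to $2$ as $f_\beta$, where $\beta$
ranges over the ordinals. [Repetitions are allowed.]

We define an elementary chain of end extensions $N_\alpha$ of $H$, each of
size $\kappa$. Let $N_0=H$, and take unions at limits. The unions have size
$\kappa$ because every ordinal has size at most $\kappa$. Given $N_\alpha$,
let $\langle N_{\alpha+1},c_\alpha\rangle$ be the $<_L$-least pair provided
by Lemma~\ref{step} for $N_\alpha$ and the following good set $p$:
\begin{enumerate}
\item If $\alpha=\omega\cdot\beta$, then $p=p_{f_\beta}$.
\item If $\alpha=\delta+1$, then $p$ is the type of $c_\delta$ over
$N_\delta$.
\end{enumerate}

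Let $N$ be the union of the chain. It is a class, it is an end extension of
$H$, and it codes every $f:\kappa\to2$. A formula holds in $N$ iff it holds
in any $N_\alpha$ that contains its parameters. We use just three facts
about the sequence.
\begin{description}
\item[(A)] $N_{\alpha+1}$ is generated by $N_\alpha$ and $c_\alpha$.
\item[(B)] $c_\alpha$ and $c_{\alpha+1}$ have the same type over
$N_\alpha$.
\item[(C)] Any formula with parameters in $N_\alpha$ that holds of
$c_\alpha$ also holds of some element of $H$.
\end{description}

\subsection{The shift}

\begin{lemma}
\label{shift}
There is an elementary embedding $j:N\to N$, given by a class, which is the
identity on $H$, maps each $N_\alpha$ into $N_{\alpha+1}$, and sends each
$c_\alpha$ to $c_{\alpha+1}$.
\end{lemma}

Proof: We define $j$ on $N_\alpha$ by recursion, starting with the identity
on $H$ and taking unions at limits. Suppose that
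$j:N_\alpha\to N_{\alpha+1}$ is elementary. For any formula $\varphi$ and
any $\bar b$ from $N_\alpha$, we claim that
\[ \varphi(c_\alpha,\bar b)\iff\varphi(c_{\alpha+1},\bar b)
   \iff\varphi(c_{\alpha+1},j(\bar b)). \]
The first equivalence is (B). If the second failed, then (C) at stage
$\alpha+1$ would give a $v\in H$ for which $\varphi(v,\bar b)$ and
$\varphi(v,j(\bar b))$ have different truth values. This cannot happen,
since $j$ is elementary and fixes $v$.

By the claim and (A), the rule
$t(c_\alpha,\bar b)\mapsto t(c_{\alpha+1},j(\bar b))$ is well defined, and
extends $j$ to an elementary embedding of $N_{\alpha+1}$ into
$N_{\alpha+2}$. $\Box$

\begin{lemma}
\label{fixed}
Every fixed point of $j$ lies in $H$.
\end{lemma}

Proof: Suppose that $j(a)=a$ and $a\notin H$. Then $a$ first appears in
some $N_{\alpha+1}$. Write $a=t(c_\alpha,\bar b)$ with $\bar b$ from
$N_\alpha$. Applying $j$ gives $a=t(c_{\alpha+1},j(\bar b))$. Both $a$ and
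$j(\bar b)$ lie in $N_{\alpha+1}$. So by (C) there is a $v\in H$ with
\[ j(a)=a=t(v,j(\bar b))=j(t(v,\bar b)). \]
Hence $a=t(v,\bar b)\in N_\alpha$, a contradiction. $\Box$

\subsection{Making the shift onto}

Let $N^\star$ be the direct limit of the system
\[ N\stackrel{j}{\longrightarrow}N\stackrel{j}{\longrightarrow}N
   \stackrel{j}{\longrightarrow}\cdots \]
Its elements are the pairs $(a,n)$ with $a\in N$ and $n\in\omega$, where
$(a,n)$ is identified with $(j(a),n+1)$. Taking the representatives with
$n$ least makes $N^\star$ a class. Each map $a\mapsto(a,n)$ is elementary.
We identify $a$ with $(a,0)$, so that $(v,n)=v$ for all $v\in H$ and all
$n$.

If $(a,n)$ is a member of $v=(v,n)$, then $a$ is a member of $v$ in $N$,
and so $a\in H$. Thus $N^\star$ is an end extension of $H$. It codes every
$f:\kappa\to2$, since $N$ does.

Finally, put $J(a,n)=(j(a),n)$. This is an automorphism of $N^\star$, with
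inverse $(a,n)\mapsto(a,n+1)$. It fixes $(a,n)$ iff $j(a)=a$, and by
Lemma~\ref{fixed} this happens iff $a\in H$. This proves
Proposition~\ref{automorphism}, and with it Theorem~\ref{main}. $\Box$

\end{document}
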